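# Dispersive Bounds on Anomalous Triple Gauge Boson Couplings from Oblique Corrections

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Loop constraints on anomalous triple gauge boson vertices (TGV's) can be cancelled by independent tree level operators, so four-fermion data are usually held to limit TGV's only through naturalness. I show that unitarity and analyticity restrict this cancellation when the new physics is universal. The oblique parameters $\mathcal W$ and $\mathcal Y$ bound $\Delta g_1^Z$, $\Delta\kappa_\gamma$, $\lambda$ and $\tilde\lambda$ simultaneously, without setting any other operator to zero. The bounds hold to leading order in the Standard Model couplings and to all orders in the new interactions. For a given new physics threshold the underlying extremal problem is solved exactly. A further inequality contains no cutoff and strengthens the positivity bound between triple and quartic couplings.

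## 1. Introduction

Four-fermion processes at LEP and the LHC test the gauge boson propagators of the Standard Model (SM) at the level of $10^{-3}$ to $10^{-4}$. The gauge boson self-couplings enter these propagators through loops. They are conventionally written as [1]

$$
i\mathcal L_{WWV}=g_{WWV}\Big[g_1^V(W^\dagger_{\mu\nu}W^\mu-W^{\dagger\mu}W_{\mu\nu})V^\nu+\kappa_VW^\dagger_\mu W_\nu V^{\mu\nu}+\frac{\lambda_V}{m_W^2}W^\dagger_{\rho\mu}W^\mu{}_\nu V^{\nu\rho}\Big], \tag{1}
$$

with $V=Z,\gamma$. Replacing $V^{\nu\rho}$ by its dual in the last term defines the $CP$ odd coupling $\tilde\lambda_V$.

Zeppenfeld [2], building on Ref. [3], showed that the divergent loops built from these vertices only renormalize SM parameters and other, independent operators. He concluded that low energy data leave the TGV's free unless cancellations are excluded by hand.

The operators are indeed independent, but not every choice of their coefficients can come from a unitary and causal theory. If rescattering is negligible below a scale $M$, I find

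$$
(c_W^2\Delta g_1^Z+\mathcal W)^2+\lambda^2+\tilde\lambda^2\le\frac{6\pi^2}{g^2}\frac{m_W^2}{M^2}\,\mathcal W, \tag{2a}
$$

$$
(\Delta\kappa_\gamma-c_W^2\Delta g_1^Z+\mathcal Y)^2\le\frac{6\pi^2}{g'^2}\frac{m_W^2}{M^2}\,\mathcal Y, \tag{2b}
$$

where $c_W=\cos\theta_W$. Section 4 derives these inequalities for arbitrary rescattering, together with a version in which $M$ does not appear.

## 2. Effective Lagrangian and Assumptions

I use the operators of Refs. [2,3], with coefficients $f_i/\Lambda^2$ and with $\hat W_{\mu\nu}=ig\sigma^aW^a_{\mu\nu}/2$, $\hat B_{\mu\nu}=ig'B_{\mu\nu}/2$. Five of them are needed explicitly:

$$
\begin{gathered}
\mathcal O_W=(D_\mu\Phi)^\dagger\hat W^{\mu\nu}D_\nu\Phi,\qquad
\mathcal O_B=(D_\mu\Phi)^\dagger\hat B^{\mu\nu}D_\nu\Phi,\qquad
\mathcal O_{WWW}={\rm Tr}\,\hat W_{\mu\nu}\hat W^{\nu\rho}\hat W_\rho{}^\mu,\\
\mathcal O_{DW}={\rm Tr}\,[D_\mu,\hat W_{\nu\rho}]^2,\qquad
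\mathcal O_{DB}=-\tfrac12g'^2(\partial_\mu B_{\nu\rho})^2 .
\end{gathered} \tag{3}
$$

They give

$$
c_W^2\Delta g_1^Z=f_W\frac{m_W^2}{2\Lambda^2},\qquad
\Delta\kappa_\gamma=(f_W+f_B)\frac{m_W^2}{2\Lambda^2},\qquad
\lambda=\frac{3g^2m_W^2}{2\Lambda^2}(f_{WWW}-4f_{DW}). \tag{4}
$$

These relations define the couplings used below. The $f_{DW}$ term follows from the Bianchi identity, which gives $\mathcal O_{DW}=-g^2(D^\mu W^a_{\mu\nu})^2-4\mathcal O_{WWW}$ up to a total derivative. The oblique parameters of Ref. [4] are $\mathcal W=2g^2m_W^2f_{DW}/\Lambda^2$ and $\mathcal Y=2g'^2m_W^2f_{DB}/\Lambda^2$.

At one loop the data determine only combinations such as [2,3]

$$
f_{DW}^r=f_{DW}-\frac{f_W}{192\pi^2}\log\frac{\Lambda^2}{\mu^2}. \tag{5}
$$

Operator mixing is now known completely at one loop [5], and precision observables have been computed to next-to-leading logarithmic accuracy [6]. The first term in Eq. (5) remains a free parameter in such calculations. Indirect limits on TGV's have therefore relied on naturalness [7], on fits with few operators, or on a chosen regulator [8].

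General principles are known to imply $\mathcal W,\mathcal Y\ge0$ [9,10]. They also give positivity bounds on quartic couplings [11,12], and partial wave unitarity limits the energy range of each operator [13]. To my knowledge, no inequality bounding the TGV's by $\mathcal W$ and $\mathcal Y$ has been derived.

The method used here is an old one. Bounding a form factor by a two-point function goes back to Meiman and Okubo [14], and the use of the Schwarz inequality in the unitarity sum is similarly classical [15]. A modern formulation is given in Ref. [16].

I make four assumptions.

i) The new physics respects $SU(2)\times U(1)$, with a light Higgs doublet. It is universal: light fermions feel it only through the gauge fields.

ii) The SM gauge and Yukawa couplings and the Higgs potential are sent to zero. All new interactions of the canonically normalized bosons are held fixed, and with them $\mathcal W/m_W^2$, $g\lambda/m_W^2$, etc.

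iii) The theory is unitary. Two-particle form factors are analytic in the plane cut along $s\ge0$, continuous up to the cut, and polynomially bounded.

iv) The gauge boson propagators vanish at infinite spacelike momentum.

Limit ii) is that of the strongly coupled multipole scenarios of Ref. [17], which were constructed to allow large TGV's. In this limit isospin is a global symmetry and each $W^a_{\mu\nu}$ is gauge invariant, so its spectral function is positive. The minimal coupling of the Higgs doublet is restored in Section 4.4. Operators with any number of derivatives are allowed throughout.

## 3. Oblique Parameters and Form Factors

By iii) and iv), the transverse $W^3$ propagator has an unsubtracted spectral representation

$$
D(s)=\frac1s+\frac1{96\pi^2}\int_0^\infty\frac{s'\rho(s')\,ds'}{s-s'},\qquad\rho\ge0. \tag{6}
$$

At low energy $D=1/s-\mathcal W/m_W^2+\dots$, so that

$$
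\int_0^\infty\rho\,ds=\frac{96\pi^2\,\mathcal W}{m_W^2}. \tag{7}
$$

Write $\rho=\langle\psi|\psi\rangle=\sum_X|h_X|^2$, where $|\psi(s)\rangle$ is the $J=1$ state created by $\partial^\mu W^3_{\mu\nu}$ and $h_X=\langle X,{\rm out}|\psi\rangle$. A massless complex scalar with vertex $e(s)(p-p')^\mu$ contributes $|e|^2/48\pi^2s$ to the spectral density of $D$. In the present normalization it therefore has $h=\sqrt2\,e/s$.

Three two-particle states are needed. The first is the isotriplet Higgs pair $H$, which includes the longitudinal $W$'s. Its charged and neutral components have $e=\pm gF(s)/2$, so $h_H=gF/s$.

After an integration by parts, $\mathcal O_W$ replaces $W_\nu$ by $(1+f_W\Box/2\Lambda^2)W_\nu$ in the coupling to the Higgs current. Including the propagator correction one finds $F=1+x_Ws/m_W^2+\dots$, and similarly for hypercharge, with

$$
x_W=-(c_W^2\Delta g_1^Z+\mathcal W),\qquad x_B=-(\Delta\kappa_\gamma-c_W^2\Delta g_1^Z+\mathcal Y). \tag{8}
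$$

These are the combinations that govern diboson production at high energy [18].

The other two states are transverse $W^+W^-$ pairs of equal helicity, labelled $\pm$. Up to phase conventions their anomalous vertex has the scalar form, with $e=g(\lambda\mp i\tilde\lambda)s/2m_W^2$ [1]. In the limit ii), then,

$$
h_H(0)=\frac{g\,x_W}{m_W^2},\qquad h_\pm(0)=\frac{g(\lambda\mp i\tilde\lambda)}{\sqrt2\,m_W^2}. \tag{9}
$$

Let $n$ be the normalized, $s$-independent superposition of the three states with coefficients proportional to Eq. (9). Its form factor $h$ satisfies

$$
h(0)=\frac{g\,a}{m_W^2},\qquad a^2\equiv x_W^2+\lambda^2+\tilde\lambda^2. \tag{10}
$$

On the two sides of the cut, $h(s+i0)=\langle n,{\rm out}|\psi\rangle$ and $h(s-i0)=\langle n,{\rm in}|\psi\rangle$. The absorptive part of the elastic $J=1$ partial wave of $n$ is

$$
\tau(s)=\tfrac12(1-{\rm Re}\,S_{nn})=\tfrac14\big\|\,|n,{\rm out}\rangle-|n,{\rm in}\rangle\big\|^2,\qquad0\le\tau\le1. \tag{11}
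$$

Define $f(s)=\frac12[h(s)+\overline{h(\bar s)}]$. This function is real for $s<0$, and $f(0)=h(0)$. On the cut, where values are always taken at $s+i0$, the Schwarz inequality gives

$$
|f|^2\le\rho,\qquad({\rm Im}\,f)^2\le\rho\,\tau. \tag{12}
$$

Neither elasticity nor $CP$ invariance has been assumed.

Eqs. (7) and (12) show that $\|f\|^2\equiv\int_0^\infty|f|^2ds$ is finite, and this forces $f$ to decay. The function $G(w)=\sqrt w\,f(w^2)$ is analytic and polynomially bounded for ${\rm Im}\,w>0$, and its norm on the real axis is $\|f\|$. Apply Cauchy's formula and the Schwarz inequality to $G(w)(1-i\epsilon w)^{-N}$ with $N$ large, and let $\epsilon\to0$. The result is $|G|^2\le\|f\|^2/(4\pi\,{\rm Im}\,w)$, or

$$
|f(s)|^2\le\frac{\|f\|^2}{4\pi|s|\sin(\theta/2)},\qquad s=|s|e^{i\theta}. \tag{13}
$$

Large arcs can therefore be dropped from all the contour integrals below. In particular, no subtraction constant is available to adjust the TGV's.

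## 4. Bounds on Anomalous $WWV$ Couplings

### 4.1 The general inequality

By Eq. (13), $f(0)=\pi^{-1}\int_0^\infty{\rm Im}f\,ds/s$. Inserting Eq. (12) and using the Schwarz inequality gives $\pi^2f(0)^2\le\int\rho\,ds\int\tau\,ds/s^2$. With Eqs. (7) and (10) this reads

$$
\boxed{\;a^2\le\frac{96}{g^2}\,\frac{m_W^2}{\Lambda_\tau^2}\,\mathcal W\;},\qquad
\frac1{\Lambda_\tau^2}\equiv\int_0^\infty\frac{\tau(s)}{s^2}\,ds. \tag{14}
$$

The scale $\Lambda_\tau$ is defined by a scattering amplitude and involves no regulator. The isosinglet Higgs pair gives the same inequality with $(a,g,\mathcal W)\to(x_B,g',\mathcal Y)$ and its own $\tau$. This replacement also applies in Sections 4.2 and 4.4.

The constant 96 cannot be lowered. Take a narrow vector triplet of mass $M_V$, with kinetic mixing $\varepsilon$ and coupling $g_H$ to the Higgs current. At lowest order it has

$$
h=\frac{\varepsilon g_H}{M_V^2-s},\qquad\mathcal W=\frac{\varepsilon^2m_W^2}{M_V^2},\qquad\tau=\pi M_V\Gamma\,\delta(s-M_V^2),\qquad\Gamma=\frac{g_H^2M_V}{96\pi},
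$$

and Eq. (14) becomes an equality.

The normalization of the transverse channel can be checked with a minimally coupled complex scalar multiplet of mass $m$ and index $T={\rm tr}\,T_3^2$. Its loop gives $|\lambda|=\mathcal W=g^2Tm_W^2/480\pi^2m^2$ [19]. The isotriplet amplitude for two equal-helicity $W$'s to produce a scalar pair of velocity $\beta$ is $g^2T_3\,\beta(1-\beta^2)\cos\theta/(1-\beta^2\cos^2\theta)$. Projecting on $J=1$ and adding the two helicities coherently, these intermediate states give

$$
\tau=\frac{g^4T}{128\pi^2}\frac{(1-\beta^2)^2({\rm artanh}\,\beta-\beta)^2}{\beta^3},\qquad
\frac1{\Lambda_\tau^2}=\frac{g^4T}{256\pi^2m^2}\Big(\frac{11}5-\frac{2\pi^2}9\Big).
$$

The right side of Eq. (14) then equals $(396-40\pi^2)\lambda^2\simeq1.22\,\lambda^2$, so the inequality holds and is nearly saturated.

### 4.2 The optimal bound for a given threshold

For any scale $M$, measure the rescattering below it by

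$$
\eta^2=M^2\int_0^{M^2}\frac{\tau(s)}{s^2}\,ds. \tag{15}
$$

Since $\tau\le1$, one has $\Lambda_\tau^{-2}\le(1+\eta^2)/M^2$. For small $\eta$ a better bound follows from using the real part of $f$ as well.

Set $M=1$ and define

$$
u(s)={}_2F_1(\tfrac34,\tfrac54;2;s),\qquad
v(s)={}_2F_1(\tfrac34,\tfrac54;1;1-s)=\frac1s\,{}_2F_1(\tfrac14,-\tfrac14;1;1-s). \tag{16}
$$

The function $u$ is real for $s<1$ and has a logarithmic singularity at $s=1$. The function $v$ is real for $s>0$. Both fall as $|s|^{-3/4}$.

All terms but the first in the last series are negative, and Gauss's formula gives $sv\to2\sqrt2/\pi$ as $s\to0$. Hence $0<v\le1/s$ on $(0,1)$.

For $y>1$ and $d=\gamma-\alpha-\beta$, the discontinuity of a hypergeometric function is [20]

$$
{\rm Im}\,{}_2F_1(\alpha,\beta;\gamma;y+i0)=\frac{\pi\,\Gamma(\gamma)\,(y-1)^d}{\Gamma(\alpha)\Gamma(\beta)\Gamma(d+1)}\,{}_2F_1(\gamma-\alpha,\gamma-\beta;d+1;1-y).
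$$

Just above the real axis this gives ${\rm Im}\,u=2\sqrt2\,v$ for $s>1$, and ${\rm Im}\,v=-u/(4\sqrt2)$ for $s<0$. The kernel $k=u-4\sqrt2\,i\,v$ is analytic in the upper half plane, and it therefore obeys

$$
{\rm Re}\,k=0\ \ (s<0),\qquad{\rm Re}\,k=u\ \ (0<s<1),\qquad k=\bar u\ \ (s>1). \tag{17}
$$

Near the origin $k=-16i/(\pi s)+O(\log s)$.

Integrate $kf$ along the real axis, passing above the origin, and close the contour in the upper half plane. The negative axis drops out of the real part, and the small semicircle contributes $-16f(0)$. Thus

$$
16f(0)={\rm Re}\int_0^\infty\bar u\,f\,ds+4\sqrt2\int_0^1v\;{\rm Im}f\,ds. \tag{18}
$$

The choice $f=u$ shows that $\|u\|^2=16$. By Eq. (12) and $v\le1/s$, the two terms on the right are at most $4(\int\rho\,ds)^{1/2}$ and $4\sqrt2\,\eta\,(\int\rho\,ds)^{1/2}$. Restoring $M$,

$$
\boxed{\;a^2\le\frac{6\pi^2}{g^2}\,\frac{m_W^2}{M^2}\,(1+\sqrt2\,\eta)^2\,\mathcal W\;}. \tag{19}
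$$

Eqs. (2) are the case $\eta=0$. Equality is then reached by $f\propto u$, $\rho=|f|^2$ and $\tau=\sin^2(\arg u)$, which satisfy Eq. (12). The constant $6\pi^2$ is therefore the best that these conditions allow. I do not claim that a complete field theory attains it.

Eq. (19) explains why the cancellation permitted by Eq. (5) is limited. The counterterm is itself the high energy part of the positive integral (7). The quadratic divergence of the TGV loop thus becomes a lower bound on $\mathcal W$ with a definite coefficient.

### 4.3 A bound without a cutoff

For $\lambda$ and $\tilde\lambda$, the scale $\Lambda_\tau$ can be eliminated in favor of low energy coefficients. Take $n$ in the span of the two transverse states, so that Eq. (14) holds with $a^2=\lambda^2+\tilde\lambda^2$.

Let $b$ be the coefficient of $s^2$ in the forward amplitude $A_{++}$ for $W^1_+W^2_+\to W^1_+W^2_+$. Assume, as usual in positivity arguments [11], that this amplitude obeys a twice subtracted dispersion relation. Then

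$$
b=\frac1\pi\int_0^\infty\frac{ds}{s^3}\,({\rm Im}A_{++}+{\rm Im}A_{+-})\ge48\int_0^\infty\frac{\tau_+}{s^3}\,ds, \tag{20}
$$

because the $J=1$ wave alone contributes $48\pi\tau_+$ to ${\rm Im}A_{++}$.

The absorptive part is a positive matrix in channel space, and $\tau_-=\tau_+$ by $CPT$. Hence $\tau\le\tau_++\tau_-=2\tau_+$, and $\int\tau\,ds/s^3\le b/24$. For any $s_0>0$, the condition $0\le\tau\le1$ implies

$$
\frac1{\Lambda_\tau^2}\le s_0\int_0^\infty\frac{\tau\,ds}{s^3}+\int_{s_0}^\infty\Big(\frac1{s^2}-\frac{s_0}{s^3}\Big)ds\le\frac{s_0\,b}{24}+\frac1{2s_0}.
$$

Minimizing over $s_0$ gives $\Lambda_\tau^{-4}\le b/12$. Eq. (14) becomes

$$
\boxed{\;(\lambda^2+\tilde\lambda^2)^2\le\frac{768}{g^4}\,m_W^4\,b\;\mathcal W^2\;}. \tag{21}
$$

To express $b$ through operators, let $C=g(\lambda^2+\tilde\lambda^2)^{1/2}/6m_W^2$. For $\tilde\lambda=0$ this is the magnitude of the coefficient of $\epsilon^{abc}W^{a\,\nu}_\mu W^{b\,\rho}_\nu W^{c\,\mu}_\rho$.

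Two quartic terms contribute to this forward amplitude, $C_3(W^a_{\mu\nu}W^{b\mu\nu})^2$ and $C_4(W^a_{\mu\nu}\tilde W^{b\mu\nu})^2$. Each bilinear has a matrix element of magnitude $s$ between $W^1_+W^2_+$ and the vacuum. Two index assignments and two contractions then give $4(C_3+C_4)s^2$.

The exchange of $W^3$ in the $s$ channel, with $|e|=3Cs$, adds $-9C^2s^2$. Therefore $b=4(C_3+C_4)-9C^2$, and Eq. (21) is equivalent to

$$
4(C_3+C_4)\ \ge\ 9C^2+\frac{27}{16}\,\frac{m_W^4}{\mathcal W^2}\,C^4. \tag{22}
$$

Without the last term this is the known forward positivity condition, including squared dimension six terms [12]. The new term is the larger of the two once $|\lambda|\gtrsim21\,\mathcal W$.

### 4.4 Restoring the minimal coupling

Now replace ii) by the setting of Ref. [10]. The Higgs doublet belongs to a unitary sector whose global symmetry is weakly gauged, and $\mathcal W$ is evaluated at order $g^2$. Let $r(s)\ge|F(s)|^2$ be the spectral function of the isospin current, normalized to one for a free doublet. With the SM term subtracted, the oblique parameter at a scale $\mu\ll M$ is

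$$
\mathcal W(\mu)=\frac{g^2m_W^2}{96\pi^2}\int_{\mu^2}^\infty\frac{r-1}{s^2}\,ds. \tag{23}
$$

Take $\eta=0$, set $M=1$, and drop terms that vanish as $\mu\to0$. Write $F=1+s(\xi u+\delta)$, with $\xi=x_WM^2/m_W^2$ and $\delta(0)=0$. Eq. (18) gives ${\rm Re}\int\bar u\,\delta\,ds=0$, so the integral in Eq. (23) is at least

$$
16\xi^2+2\xi\int_{\mu^2}^\infty{\rm Re}\,u\,\frac{ds}s+\Big[\|\delta\|^2+2\int_0^\infty{\rm Re}\,\delta\,\frac{ds}s\Big]. \tag{24}
$$

Rotate the first integral to the negative axis. The Mellin transform

$$
\int_0^\infty y^{z-1}u(-y)\,dy=\frac{\Gamma(z)\Gamma(\frac34-z)\Gamma(\frac54-z)}{\Gamma(\frac34)\Gamma(\frac54)\Gamma(2-z)}=\frac1z+6\log2-3+O(z)
$$

shows that it equals $\log(64/\mu^2)-3$.

To bound the bracket, introduce $L=s^{-1}+(1-s)\,d/ds-\frac{15}{16}$. Comparing power series gives

$$
Lu=\frac1s+\delta_0,\qquad\delta_0=\frac s{16}\frac d{ds}\Big(\frac1s\int_0^su\,ds'\Big).
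$$

It follows that $\delta_0(0)=0$ and $\int_0^\infty\delta_0\,ds/s=-1/16$.

Since $L$ is real, $Lk$ obeys Eq. (17) with $u$ replaced by $Lu$, and its double pole at the origin cancels. Integrating $(Lk)\delta$ over the previous contour gives

$$
\int_0^\infty{\rm Re}\,\delta\,\frac{ds}s=-{\rm Re}\int_0^\infty\bar\delta_0\,\delta\,ds .
$$

The choice $\delta=\delta_0$ yields $\|\delta_0\|^2=1/16$, so the bracket equals $\|\delta-\delta_0\|^2-1/16$. Hence

$$
\mathcal W(\mu)\ge\frac{g^2}{96\pi^2}\Big[16\frac{M^2}{m_W^2}x_W^2+2x_W\Big(\log\frac{64M^2}{\mu^2}-3\Big)-\frac{m_W^2}{16M^2}\Big], \tag{25}
$$

with equality for $\delta=\delta_0$ and $r=|F|^2$.

At this order $x_W=-f_Wm_W^2/2\Lambda^2$, and the logarithm reproduces Eq. (5) in both sign and magnitude. Eq. (25) thus completes the one-loop result of Ref. [2] by giving its free counterterm a lower bound.

## 5. How Strong Are the Bounds?

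The four-parameter LEP fit of Ref. [4] gives $10^3\mathcal W=-0.4\pm0.8$, $10^3\mathcal Y=0.1\pm1.2$ and $10^3\hat S=0.0\pm1.3$. From high mass Drell–Yan data, CMS finds a 95% credible region within $\mathcal W<7.8\times10^{-5}$ and $\mathcal Y<7.6\times10^{-4}$ [21]. That fit imposes positivity and places the new states beyond the measured mass range.

For $g=0.653$, $g'=0.357$ and $\eta=0$, Eq. (19) gives the following simultaneous upper limits.

| Input | $M$ | $(x_W^2+\lambda^2+\tilde\lambda^2)^{1/2}$ | $\lvert x_B\rvert$ | $\lvert\Delta\kappa_\gamma+\mathcal W+\mathcal Y\rvert$ |
|---|---|---|---|---|
| LEP, $2\sigma$ | 1 TeV | $0.033$ | $0.087$ | $0.12$ |
| CMS | 10 TeV | $8.4\times10^{-4}$ | $4.8\times10^{-3}$ | $5.6\times10^{-3}$ |

The entries scale as $1/M$. Even if rescattering reaches the unitarity limit at $M$, with $\tau\le(s/M^2)^2$ below it, Eq. (14) shows that they grow by a factor of at most about 1.8. The minimal coupling terms of Eq. (25) move the limits on $x_W$ by less than 6%, for $\mu=0.2$ TeV and 1 TeV respectively.

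The first row can be compared with the traditional argument. The mixing found in Ref. [2] gives $|\hat S|=(g^2/16\pi^2)\,|\lambda|\log(M^2/m_W^2)$. With the same data and the same scale, this yields $|\lambda|<0.19$, and only if cancellations are excluded. The new limit is about six times smaller and needs no such exclusion.

Direct diboson data give $|\lambda|\lesssim3.3\times10^{-3}$ in the fit of Ref. [22]; see Ref. [23] for a more recent measurement. With the CMS limit on $\mathcal W$, the cutoff-free Eq. (21) reads

$$
(\lambda^2+\tilde\lambda^2)^{1/2}<5.7\times10^{-3}\,(b\;{\rm TeV}^4)^{1/4}. \tag{26}
$$

A coupling $|\lambda|=3.3\times10^{-3}$ would require $4(C_3+C_4)\gtrsim0.14\ {\rm TeV}^{-4}$. This is five times what $b\ge0$ alone demands.

The results have three limitations.

- **Universality is essential.** Independent four-fermion interactions, or a violation of iv), would spoil Eq. (7).
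- **SM corrections are not bounded rigorously.** Apart from Eq. (25), SM loops are neglected. So are the $v^2/\Lambda^2$ corrections to Eq. (4).
- **The numerical gain depends on $M$.** Power counting and tree level unitarity [13,17] suggest $a\lesssim(4\pi/g)\,m_W^2/M^2$. Eq. (19) differs from this by a factor of order $\sqrt{\mathcal W}M/m_W$, which is about 0.4 in the first row and about one in the second. The second row therefore supplies derived inequalities but does not improve numerically on such estimates.

Within these limits the TGV's are not free at fixed oblique parameters. Every improvement in $\mathcal W$ and $\mathcal Y$ narrows their allowed range, and an anomalous coupling seen in $W$ pair production would imply a minimum deviation, of known sign, in fermion pair production.
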